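\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SW}{\text{\normalfont SW}}
\newcommand{\OPT}{\text{\normalfont OPT}}
\newcommand{\Rev}{\text{\normalfont Rev}}
\newcommand{\WP}{\text{\normalfont WP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf The efficiency of network resource allocation\\under learning and incomplete information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Kelly mechanism, every link of a network divides its capacity in proportion to the payments it is offered. Johari and Tsitsiklis [Mathematics of Operations Research, 2004] proved that pure Nash equilibria have price of anarchy $4/3$ in every network. Much less is known when users learn how to bid or are uncertain about each other. The known constant bounds exclude valuations for which the links of a route are complements, and for such valuations only a Bayes-Nash lower bound of $\Omega(\sqrt{m})$ is available, where $m$ is the number of links. We determine the price of anarchy in these settings. When routes have at most $L\geq 2$ links, it is exactly $L$ for correlated equilibria, exactly $L+1$ for coarse correlated equilibria, and $(1+o(1))L$ for Bayes-Nash equilibria. For arbitrary concave valuations, the Bayes-Nash price of anarchy is $\Theta(m)$, even with two users. We then show that a linear loss is not inherent in selling links separately. We design a mechanism in which users send a quantity and a limit price to each link, and whose price of anarchy is $O(\log L/\log\log L)$ for all these equilibrium concepts. Its price of anarchy is arbitrarily close to $1$ when users are small, a case in which the Kelly mechanism still loses a factor of $L$.
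\end{abstract}

\section{Introduction}\label{sec:intro}
The capacity of a communication network has to be divided among users whose needs the operator cannot observe. Since no single party sees the whole network, it is attractive to let every link run its own small market and to leave the assembly of end-to-end connections to the users.

The standard market of this kind goes back to \citet{K97} and \citet{KMT98}. A user offers a payment, her {\em bid}, to each link. Every link collects its bids and splits its capacity in proportion to them. This rule is known as the Kelly (or proportional allocation) mechanism. The rate that a user can send along a route is determined by the link on which she does worst, so the links of a route are perfect complements for her.

Users choose their bids so as to maximize value minus payments. The resulting loss is measured by the {\em price of anarchy} \citep{KP99}, the worst ratio between the optimal social welfare and the social welfare at equilibrium. \citet{JT04} proved that, for concave valuations, the price of anarchy over pure Nash equilibria is $4/3$. Remarkably, the bound is the same for a single link and for an arbitrary network.

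A pure Nash equilibrium presumes that everybody knows the price of every link. Users who adjust their bids with learning algorithms are only guaranteed to approach {\em correlated} or {\em coarse correlated} equilibria (see \citet{BM07}), and users who do not know each other's demands are modeled by {\em Bayes-Nash} equilibria. For these concepts, \citet{ST13} gave the first constant bound, $2+\sqrt{3}$. \citet{CV16} improved it to $2$ for a single link, and \citet{CST16} extended the bound of $2$ to subadditive valuations over many links. None of these results covers a user who needs two links in series. In fact, \citet{CST16} showed that, for concave valuations over $m$ links, Bayes-Nash equilibria can lose a factor of $\Omega(\sqrt{m})$.

So, in the setting for which the mechanism was proposed, its efficiency beyond pure equilibria has remained undetermined. To the best of our knowledge, it was not known whether $\sqrt{m}$ is the right order for Bayes-Nash equilibria, whether short routes help, or whether the constant bound survives under learning with complete information. We answer these three questions, and we also ask whether another link-by-link market can do better.

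\paragraph{Our results and techniques.}
The relevant parameter turns out to be the maximum number $L$ of links in a route. For every $L\geq 2$, the price of anarchy of the Kelly mechanism is exactly $L$ over correlated equilibria and exactly $L+1$ over coarse correlated equilibria. The first of these bounds is attained, in the limit, on a single path that all users traverse. Hence, the guarantee of Johari and Tsitsiklis fails under complete information as soon as bids may be correlated. For Bayes-Nash equilibria with independent types, we obtain $(1+o(1))L$. Our upper bounds hold for a broad class of concave valuations, which we call valuations of {\em rank} $L$. Every concave valuation over $m$ links has rank $m$, and we show that the Bayes-Nash price of anarchy for general concave valuations is $\Theta(m)$.

We then present the {\em weighted price} mechanism $\WP$, in which each link receives two numbers from each user and operates without any knowledge of the other links. Its price of anarchy is $O(\log L/\log\log L)$. If no user needs more than a fraction $\eps^2/\ln(2L/\eps^2)$ of any link, the bound improves to $1+O(\eps)$. Table~\ref{tab:results} collects these results.

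\begin{table}[t]
\centering
\begin{tabular}{l l c c l}
\toprule
Mechanism & Equilibria & Rank $L\geq 2$ & $m\geq 2$ links & Source\\
\midrule
Kelly & pure Nash & $4/3$ & $4/3$ & \citet{JT04}\\
Kelly & correlated & $L$ & $m$ & Theorems \ref{thm:ce-upper}, \ref{thm:ce-lower}\\
Kelly & coarse correlated & $L+1$ & $[m,m+1]$ & Theorems \ref{thm:upper}, \ref{thm:ce-lower}, \ref{thm:cce-lower}\\
Kelly & Bayes-Nash & $(1+o(1))L$ & $\Theta(m)$ & Theorems \ref{thm:upper}, \ref{thm:bne-m}, \ref{thm:bne-L}\\
$\WP$ & all of the above & $O\big(\frac{\log L}{\log\log L}\big)$ & $O\big(\frac{\log m}{\log\log m}\big)$ & Theorem \ref{thm:wp}\\
\bottomrule
\end{tabular}
\caption{The price of anarchy in networks. Rank $L$ includes all users whose routes have at most $L$ links. The column ``$m$ links'' refers to arbitrary concave valuations.}
\label{tab:results}
\end{table}

All our lower bounds have the same cause. At any moment only one link of a route is expensive, but a user who does not know which one has to pay the high price on all of them. The difficulty is to sustain such prices with users whose own value is hardly more than what they pay. This is hardest for Bayes-Nash equilibria, where a high bid has to be optimal even though it almost never meets competition. We achieve this with users whose routes open up only in a rare event, which is precisely the event in which their high bid is contested. For the exact upper bound on correlated equilibria, we use only first-order optimality of the bids. After linearizing at the equilibrium, the whole problem reduces to the convexity of a single function of one variable.

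\paragraph{Other related work.}
Replacing valuations by their tangents at equilibrium is the technique of \citet{JT04}. \citet{CV17} developed it for general single-resource mechanisms with budgets. They obtain tight instances by fixing the bids first and then solving for the slopes that make these bids optimal, and we construct our Bayes-Nash equilibria in the same order. Infinitesimal deviations were used to bound correlated equilibria in the local smoothness framework of \citet{RS15}, which concerns splittable congestion games. The deviation behind our bound of $L+1$ is the one of \citet{CV16}, applied to every link. A bid on a single random link already appears in the lower bound of \citet{CST16}.

Our notion of rank is a divisible analogue of the MPH hierarchy of \citet{FFI15}, who bound the price of anarchy of simultaneous first-price auctions by a linear function of the level in that hierarchy. We borrow their idea of bidding a multiple of the expected price and taking a union bound. Exponential prices are a classical tool in online routing \citep{AAP93}. Near-optimal efficiency in large markets was established by \citet{FIL16} and \citet{CT16}, whose results for auctions rely on randomness in demand or supply; our bound for small users needs no such noise. For a single link and pure equilibria, the bound of $4/3$ can be improved by changing the mechanism; see \citet{SH04}, \citet{MB06}, and the recent work of \citet{CFS26}.

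\paragraph{Roadmap.}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:upper} contains the bound of $L+1$, and Section~\ref{sec:structure} sharpens it for correlated equilibria. The matching lower bounds are in Section~\ref{sec:complete} for complete information and in Section~\ref{sec:bayes} for incomplete information. Section~\ref{sec:wp} presents the mechanism $\WP$, and Section~\ref{sec:open} lists the questions that remain.

\section{Definitions and notation}\label{sec:prelim}
There are $m$ divisible links and $n$ users. An {\em allocation} gives each user $i$ a vector of shares $x_i\in[0,1]^m$, so that $\sum_i x_{ij}\leq 1$ for every link $j$. A {\em valuation} is a continuous, concave, non-decreasing function $v:[0,1]^m\to\R_{\geq 0}$. The {\em utility} of a user is her value for her shares minus her total payment.

We write $z\circ y$ for the coordinate-wise product of two vectors. A valuation $v$ has {\em rank} $L$ if, for every $y\in[0,1]^m$, there are weights $\alpha_R\geq 0$, indexed by the non-empty sets $R$ of at most $L$ links, such that
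\begin{align}\label{eq:rank}
\sum_R\alpha_R=v(y)\qquad\text{and}\qquad v(z\circ y)\geq\sum_R\alpha_R\min_{j\in R}z_j\quad\text{for all } z\in[0,1]^m.
\end{align}
A valuation is {\em $\eta$-small} if its value does not change when all shares are truncated at $\eta$.

In the {\em Kelly mechanism}, user $i$ submits bids $b_i\in\R^m_{\geq0}$, pays $\sum_j b_{ij}$, and receives
\[
x_{ij}=\frac{b_{ij}}{b_{ij}+q_{ij}},\qquad\text{where } q_{ij}=\sum_{k\neq i}b_{kj}
\]
and $0/0=0$. We call $q_{ij}$ the {\em competing bid} on link $j$, and we drop the index $i$ when the user is fixed.

Each user $i$ has a {\em type} $t_i$ that determines her valuation. Types are independent and take finitely many values. The action of user $i$ is a function of $t_i$ and of a random seed $\omega$ that is independent of the types. We consider the following equilibrium concepts.
\begin{itemize}
\item In a {\em Bayesian coarse correlated equilibrium}, no type of any user can increase her expected utility by switching to a fixed action (cf.\ \citet{HST15}). All the concepts below are special cases.
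\item In a {\em Bayes-Nash equilibrium}, the users moreover randomize independently.
\item A {\em coarse correlated equilibrium} is the case in which each user has a single type.
\item A {\em correlated equilibrium} is a coarse correlated equilibrium in which no user gains even by replacing her action with a measurable function of that action.
\end{itemize}
In all cases, the actions of the other users are independent of $t_i$.

We denote by $\SW$ the expected total value of the users at an equilibrium, by $\Rev$ their expected total payment, and by $\OPT$ the expectation, over the types, of the maximum total value of an allocation. Every user can abstain, so $\Rev\leq\SW$. In particular, all payments have finite expectation. The {\em price of anarchy} is the supremum of $\OPT/\SW$ over the instances and equilibria under consideration.

For every type profile, fix an optimal allocation $x^*$, and let $y_i(t_i)=\E[x_i^*\mid t_i]$. By feasibility and by Jensen's inequality,
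\begin{align}\label{eq:targets}
\sum_i\E[y_{ij}(t_i)]\leq 1\quad\text{for every link } j,\qquad\qquad\sum_i\E\big[v_i(y_i(t_i))\big]\geq\OPT.
\end{align}
We call $y_i(t_i)$ the {\em target} of type $t_i$. If all valuations are $\eta$-small, we choose $x^*$ so that no share exceeds $\eta$; the same is then true of the targets.

\subsection{Examples of valuations}
If $v$ depends only on the links of a set $R$ with $|R|\leq L$, then $v$ has rank $L$. Indeed, with $\theta=\min_{j\in R}z_j$, we have $v(z\circ y)\geq v(\theta y)\geq\theta v(y)$. In particular, every valuation has rank $m$.

Next, let link $j$ have capacity $C_j$, and consider a user with any number of {\em routes}. As in \citet{K97}, a route is a set of links; we assume that it has at most $L$ of them. A unit of rate on route $R$ has weight $a_R\geq0$, and
\[
v(x)=\max\Big\{f\Big(\sum_R a_R\rho_R\Big)\ :\ \rho\geq 0,\ \ \sum_{R\ni j}\rho_R\leq C_jx_j\text{ for all }j\Big\},
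\]
where $f$ is continuous, concave, non-decreasing, and non-negative. Equal weights give the network model of \citet{JT04}. This valuation has rank $L$. To see this, let $\rho$ be optimal for $y$ and let $F=\sum_Ra_R\rho_R$. The rates $\rho_R\min_{j\in R}z_j$ are feasible for $z\circ y$, and $f(\theta F)\geq\theta f(F)$ for $\theta\in[0,1]$. So, (\ref{eq:rank}) holds with $\alpha_R=v(y)a_R\rho_R/F$. If $F=0$, any weights that sum to $v(y)$ will do.

Most of our lower bounds need only the simplest case. We say that a type has {\em route $R$ and value $V$} if her valuation is $V\cdot\min_{j\in R}x_j$.

\section{An upper bound for all equilibria}\label{sec:upper}
We begin with a short argument that applies to our most general equilibrium concept. For $L=1$, it gives the bound of $2$ of \citet{CV16}.

\begin{theorem}\label{thm:upper}
For valuations of rank $L$, the price of anarchy of the Kelly mechanism over Bayesian coarse correlated equilibria is at most $L+1$.
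\end{theorem}

\begin{proof}
Fix an equilibrium and $\gamma>0$, and let $\mu_j=\gamma+\sum_i\E[b_{ij}]$. Consider a type $t_i$ with valuation $v$ and target $y$, and let her deviate to the bid $y_j\mu_j$ on every link $j$. Since $y_j\leq1$, her share of link $j$ is at least $z_jy_j$, where $z_j=(1+q_j/\mu_j)^{-1}$. The competing bids are independent of $t_i$ and satisfy $\E[q_j]\leq\mu_j$. Hence, for every set $R$ of at most $L$ links, Jensen's inequality gives
\[
\E\Big[\min_{j\in R}z_j\Big]\geq\E\Big[\Big(1+\sum_{j\in R}\frac{q_j}{\mu_j}\Big)^{-1}\Big]\geq\frac{1}{L+1}.
\]
By (\ref{eq:rank}), the equilibrium utility of this type is at least $v(y)/(L+1)-\sum_jy_j\mu_j$. Averaging over types, summing over users, and using (\ref{eq:targets}), we get
\[
\SW-\Rev\geq\frac{\OPT}{L+1}-\Rev-m\gamma.
\]
The theorem follows by letting $\gamma\to0$.
\end{proof}

\section{The structure of correlated equilibria}\label{sec:structure}
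At a correlated equilibrium, a user cannot gain by moving her bids slightly in a direction that depends on those bids. This lets us work with derivatives. The outcome is governed by the function $\psi$ with $\psi(0)=1$ and, for $s>0$,
\[
\psi(s)=\min_{x\in[0,1]}\Big\{x+\frac{(1-x)^2}{s}\Big\}=
\begin{cases}
1-s/4 & s\leq 2,\\
1/s & s\geq 2.
\end{cases}
\]
The two pieces have the same value and slope at $s=2$. Hence, $\psi$ is convex and decreasing on $\R_{\geq 0}$, with values in $(0,1]$.

\begin{lemma}\label{lem:local}
Consider a correlated equilibrium of the Kelly mechanism and a user whose valuation $v$ has rank $L$. Let $b$, $q$, and $x$ be her (random) bids, competing bids, and shares. For every $y\in[0,1]^m$,
\[
\E[v(x)]-\sum_j\E[b_j]+\sum_jy_j\,\E[b_j+q_j]\geq\psi(L)\,v(y).
\]
\end{lemma}

\begin{proof}
Fix $\gamma>0$ and define
\[
\mu_j=\gamma+\E[q_j],\qquad s_j=q_j/\mu_j,\qquad\Delta_j=y_j\mu_j-(1-y_j)b_j.
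\]
For $\eps\in(0,1)$, consider the deviation from $b$ to $b+\eps\Delta$, and let $x^\eps$ be the resulting shares. The new bids are at least $(1-\eps)b$. So they are non-negative, and $x^\eps\geq(1-\eps)x$. Define $z^\eps\in[0,1]^m$ by
\[
z_j^\eps=\min\Big\{1,\ \frac{x_j^\eps-(1-\eps)x_j}{\eps y_j}\Big\},
\]
with $z_j^\eps=1$ if $y_j=0$. Then $x^\eps\geq(1-\eps)x+\eps\,(z^\eps\circ y)$. By monotonicity, concavity, and (\ref{eq:rank}),
\[
v(x^\eps)\geq(1-\eps)v(x)+\eps\sum_R\alpha_R\min_{j\in R}z_j^\eps.
\]
The deviation is not profitable, i.e., $\E[v(x^\eps)]-\E[v(x)]\leq\eps\sum_j\E[\Delta_j]$. Therefore,
\begin{align}\label{eq:first-order}
\E[v(x)]+\sum_j\E[\Delta_j]\geq\sum_R\alpha_R\,\E\Big[\min_{j\in R}z_j^\eps\Big].
\end{align}

We claim that $\lim_{\eps\to0}z_j^\eps\geq\psi(s_j)$ for every realization of the bids. If $y_j=0$, then $z^\eps_j=1$. If $y_j>0$ and $q_j=0$, then $x_j^\eps=1$ and again $z_j^\eps=1$. Otherwise, the share is differentiable in the bid, with derivative $q_j/(b_j+q_j)^2$, and
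\begin{align*}
\lim_{\eps\to0}\frac{x_j^\eps-(1-\eps)x_j}{\eps}
&=x_j+\frac{q_j\Delta_j}{(b_j+q_j)^2}
=x_j-(1-y_j)x_j(1-x_j)+y_j\frac{(1-x_j)^2}{s_j}\\
&\geq y_j\Big(x_j+\frac{(1-x_j)^2}{s_j}\Big)\geq y_j\,\psi(s_j).
\end{align*}
Since $\psi\leq1$, the claim follows.

Now, apply Fatou's lemma, the monotonicity of $\psi$, and Jensen's inequality. As $\E[s_j]\leq 1$, every set $R$ of at most $L$ links satisfies
\begin{align}\label{eq:jensen}
\liminf_{\eps\to0}\E\Big[\min_{j\in R}z_j^\eps\Big]\geq\E\Big[\psi\Big(\max_{j\in R}s_j\Big)\Big]\geq\E\Big[\psi\Big(\sum_{j\in R}s_j\Big)\Big]\geq\psi(L).
\end{align}
So, the left-hand side of (\ref{eq:first-order}) is at least $\psi(L)v(y)$. It remains to substitute the definition of $\Delta$ and let $\gamma\to0$.
\end{proof}

\begin{theorem}\label{thm:ce-upper}
For valuations of rank $L$, the price of anarchy of the Kelly mechanism over correlated equilibria is at most $1/\psi(L)$. In particular, it is at most $L$ for every $L\geq2$.
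\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:local} to every user $i$ with her target $y_i$, and sum. The quantity $b_{ij}+q_{ij}$ is the revenue of link $j$ and does not depend on $i$. Since $\sum_iy_{ij}\leq1$, we obtain $\SW-\Rev+\Rev\geq\psi(L)\,\OPT$.
\end{proof}

The proof also shows why route lengths play no role for pure equilibria. There, $s_j\leq1$ on every link, so the second expression in (\ref{eq:jensen}) is at least $\psi(1)=3/4$, and we recover the bound of \citet{JT04}. The factor $L$ enters only when the maximum in (\ref{eq:jensen}) is replaced by a sum. This step is tight when one link at a time carries all the competition, and our lower bounds aim for exactly this situation.

\section{Lower bounds under complete information}\label{sec:complete}
We first record how much a user can gain on a route whose expensive link is hidden from her.

\begin{lemma}\label{lem:hidden}
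Let $R$ be a route with $L$ links, and suppose that the competing bid is at least $P>0$ on a uniformly random link of $R$. For all fixed bids $b$ and every $V\geq0$,
\[
\E\Big[V\min_{j\in R}x_j\Big]-\sum_{j\in R}b_j\leq\Big(\max\big\{0,\sqrt{V}-\sqrt{LP}\big\}\Big)^2.
\]
\end{lemma}

\begin{proof}
The minimum share is at most the share of the random link. So, the left-hand side is at most $\sum_{j\in R}\big(\frac{V}{L}\cdot\frac{b_j}{b_j+P}-b_j\big)$. Each term is concave in $b_j$. Its maximum over $b_j\geq0$ is $0$ if $V/L\leq P$, and $(\sqrt{V/L}-\sqrt{P})^2$ otherwise.
\end{proof}

Users who compete for the same route care only about its total price. Their game therefore has many pure equilibria, which differ in how this price is spread over the links. Randomizing among them keeps out a much more valuable user.

\begin{theorem}\label{thm:ce-lower}
For every $L\geq2$, the price of anarchy of the Kelly mechanism over correlated equilibria is at least $L$, even if the network is a path of $L$ links that is the only route of every user. This remains true for $\eta$-small valuations, for every $\eta>0$.
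\end{theorem}

\begin{proof}
Fix an integer $N\geq2$ and $\eps\in(0,1)$, and let
\[
T=\frac{N-1}{N^2},\qquad\beta=\frac{T}{1+(L-1)\eps},\qquad V=LN\beta.
\]
There are $N$ {\em low} users of value $1$ and $N$ {\em high} users of value $V$. A link is drawn uniformly at random. Every low user bids $\beta$ on that link and $\eps\beta$ on each other link, for a total of $T$. The high users bid nothing.

A low user faces competing bids that are positive on all links and sum to $(N-1)T$. A share of $z<1$ on all links costs her $(N-1)Tz/(1-z)$. The function $z-(N-1)Tz/(1-z)$ is concave and its derivative vanishes at $z=1/N$, which is the share that she gets. So her bids are a best response in every realization. The bid of a high user is constant and reveals nothing to her. By Lemma~\ref{lem:hidden} with $P=N\beta$, she cannot obtain positive utility. Thus, we have a correlated equilibrium with $\SW=1$, while
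\[
\OPT\geq V=\frac{L(1-1/N)}{1+(L-1)\eps}.
\]
This tends to $L$ as $N\to\infty$ and $\eps\to0$.

For the last claim, take $N\geq1/\eta$ and truncate the shares at $\eta$ in all valuations. Equilibrium utilities do not change, and no deviation becomes more attractive. Dividing the path equally among the high users still gives total value $V$.
\end{proof}

At a coarse correlated equilibrium, a user who deviates gives up whatever she gains from coordination. We use this to let each user block the others in exchange for a small surplus, which she would lose by competing for the route that she values most.

\begin{theorem}\label{thm:cce-lower}
For every $L\geq2$ and valuations of rank $L$, the price of anarchy of the Kelly mechanism over coarse correlated equilibria is at least $L+1$.
\end{theorem}

\begin{proof}
There are six users and six disjoint routes $R_1,\dots,R_6$ with $L$ links each. Let $c=L+1+L(L-1)\eps$. Since $L+1<4L^2/5$ for $L\geq2$, we have $c\leq4L^2/5$ for all sufficiently small $\eps\in(0,1)$. User $i$ has the valuation
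\[
v_i(x)=(L+1)^2\min_{j\in R_i}x_j+c\sum_{r\neq i}\min_{j\in R_r}x_j,
\]
which is a network valuation with route weights and hence has rank $L$. On each route $R_r$, a link is drawn uniformly at random. Each of the five users other than $r$ bids $L/5$ on that link and $\eps L/5$ on every other link of $R_r$. User $r$ bids nothing on $R_r$.

Every user gets one fifth of five routes. Her value is $c$ and her payment is $L+L(L-1)\eps$, so her utility is $1$. The utility of a fixed deviation is a sum of six terms, one per route, and we bound them with Lemma~\ref{lem:hidden}. On her own route, we have $P=L$ and the term is at most $((L+1)-L)^2=1$. On each other route, we have $P=4L/5$ and the term is at most $0$, because $c\leq LP$. So no deviation is profitable.

Finally, $\SW=6c$, whereas giving route $R_i$ to user $i$ yields $6(L+1)^2$. The ratio tends to $L+1$ as $\eps\to0$.
\end{proof}

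\section{Lower bounds under incomplete information}\label{sec:bayes}
In a Bayes-Nash equilibrium, there is no device that tells several users where to meet. A user must place a high bid on her own initiative, and this bid must be optimal. We will prescribe the bids and then choose the values, using the following lemma to certify optimality.

\begin{lemma}\label{lem:certificate}
Consider a type with route $R$ and value $V$ who bids $b_j>0$ on each link $j\in R$ and nothing elsewhere. Suppose that there are disjoint events $E_j$ for $j\in R$, with probabilities $\pi_j$, and constants $Q_j>0$ such that
\begin{itemize}
\item on $E_j$, the competing bid on link $j$ equals $Q_j$ and her smallest share in $R$ is that of link $j$;
\item outside these events, all competing bids on $R$ are zero.
\end{itemize}
If $V\pi_jQ_j=(b_j+Q_j)^2$ for all $j\in R$, then $b$ is a best response.
\end{lemma}

\begin{proof}
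The expected utility of any bids $b'$ is at most
\[
V\Big(1-\sum_{j\in R}\pi_j\Big)+\sum_{j\in R}\Big(V\pi_j\frac{b'_j}{b'_j+Q_j}-b'_j\Big),
\]
with equality for $b'=b$. This expression is concave in $b'$, and its partial derivatives with respect to the bids on $R$ vanish at $b$.
\end{proof}

In our first construction, two users block each other almost all the time. Occasionally, one of them steps aside and, in doing so, competes on the very link where the other has placed her high bid.

\begin{theorem}\label{thm:bne-m}
For every $m\geq2$, the price of anarchy of the Kelly mechanism over Bayes-Nash equilibria with $m$ links is at least $m/26$, even for two users.
\end{theorem}

\begin{proof}
Let $G_1$ and $G_2$ be disjoint sets of $g=\lfloor m/2\rfloor$ links each. For $\eps\in(0,1/2]$, set
\[
V=g(1+\eps)^2+\frac92,\qquad\delta=\frac{9}{2V},\qquad V'=\frac{9V}{4(1+\eps)^2}\geq V.
\]
These numbers satisfy
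\begin{align}\label{eq:two-users}
\frac{(1-\delta)V}{g}=(1+\eps)^2,\qquad\frac{\delta V}{2}=\Big(1+\frac12\Big)^2,\qquad\frac{(1-\delta)V'}{g}=\Big(\frac12+1\Big)^2.
\end{align}
User $i\in\{1,2\}$ has the following types and bids.
\begin{itemize}
\item For each $j\in G_{3-i}$, with probability $(1-\delta)/g$, she has the {\em common} type $j$, with route $G_i\cup\{j\}$ and value $V$. She bids $1$ on link $j$ and $\eps$ on each link of $G_i$.
\item With probability $\delta$, she has the {\em rare} type, with route $G_i$ and value $V'$. She bids $1/2$ on each link of $G_i$.
\end{itemize}

Suppose that user $i$ has the common type $j$. If the other user has the common type $k\in G_i$, then user $i$ gets $\eps/(1+\eps)$ of link $k$, a share $1/(1+\eps)$ of link $j$, and all of her remaining links. This is the event $E_k$, with $\pi_k=(1-\delta)/g$ and $Q_k=1$. If the other user is rare, then user $i$ gets $2/3$ of link $j$ and all of $G_i$. This is the event $E_j$, with $\pi_j=\delta$ and $Q_j=1/2$. The conditions of Lemma~\ref{lem:certificate} are the first two identities in (\ref{eq:two-users}).

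Now, suppose that user $i$ is rare. If the other user has the common type $k\in G_i$, then user $i$ gets $1/3$ of link $k$ and all of her remaining links. If the other user is rare, there is no competition on $G_i$. The condition of Lemma~\ref{lem:certificate} is the third identity in (\ref{eq:two-users}). Hence, the bids form a Bayes-Nash equilibrium.

Its social welfare is
\[
\SW=2(1-\delta)V\Big(\frac{(1-\delta)\eps}{1+\eps}+\frac{2\delta}{3}\Big)+2\delta V'\Big(\frac{1-\delta}{3}+\delta\Big).
\]
As $\eps\to0$, we have $V\to V_0=g+9/2$ and $\delta V'\to81/8$, so that $\SW\to\frac{51}{4}+\frac{135}{4V_0}$. On the other hand, $\OPT\geq V$, since we can give all links to user $1$. The limit of $V/\SW$ is
\[
\frac{4V_0^2}{51V_0+135}\geq\frac{4}{51}\Big(V_0-\frac{135}{51}\Big)>\frac{4(g+1)}{51}>\frac{m}{26}.\qedhere
\]
\end{proof}

Together with Theorem~\ref{thm:upper}, this shows that the Bayes-Nash price of anarchy for concave valuations is $\Theta(m)$. It also gives a lower bound of $\Omega(L)$. To obtain the leading constant $1$, we need a blocking user who pays almost her entire value, and everything that keeps her in equilibrium must have negligible value in comparison.

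\begin{theorem}\label{thm:bne-L}
Let $L\geq4$ and $g=\lfloor L/2\rfloor$. The price of anarchy of the Kelly mechanism over Bayes-Nash equilibria is at least $L/(1+13g^{-1/10})$, even if every type has a single route of at most $L$ links.
\end{theorem}

\begin{proof}
Let $k=L-g$, so that $L\leq2k$. The links consist of $g$ {\em gates} and of the cells of a grid with $L$ rows and $k$ columns. Set
\[
Q=g^{1/10},\qquad\delta=Q^{-3},\qquad s=\sqrt{g}=Q^5,\qquad V=\frac{k(1+Q)^2}{\delta Q},\qquad h=\frac{(1-\delta)V}{(1+s)^2},\qquad a=\frac hs.
\]
Note that $Q>1$ and $\delta<1$. The users and their bids are as follows.
\begin{itemize}
\item User $A$ has value $V$. Her route consists of a uniformly random row and all the gates. She bids $1$ on each link of her row and $a$ on each gate.
\item With probability $1-\delta$, user $B$ has a {\em gate type}. Her route is a single uniformly random gate, her value is $(a+h)^2/a$, and she bids $h$. With probability $\delta$, she has a {\em column type}. Her route is a uniformly random column, her value is $L(1+Q)^2$, and she bids $Q$ on each link of the column.
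\item For each column, there is a {\em passive} user with that column as her route and value $L$. She bids nothing.
\end{itemize}

User $B$ always bids on exactly one link of the route of $A$. Each gate is this link with probability $(1-\delta)/g$, and each link of the row of $A$ with probability $\delta/k$. Since
\[
V\cdot\frac{1-\delta}{g}\cdot h=\frac{h^2(1+s)^2}{s^2}=(a+h)^2\qquad\text{and}\qquad V\cdot\frac{\delta}{k}\cdot Q=(1+Q)^2,
\]
Lemma~\ref{lem:certificate} shows that $A$ plays a best response. A gate type of $B$ always faces the competing bid $a$. A column type faces the competing bid $1$ on one uniformly random link of her column and no other competition. In both cases, her value satisfies the condition of Lemma~\ref{lem:certificate}. A passive user faces a competing bid of at least $1$ on a uniformly random link of her column, so she cannot obtain positive utility, by Lemma~\ref{lem:hidden}. Hence, we have a Bayes-Nash equilibrium.

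The expected value of $A$ is
\[
(1-\delta)V\frac{a}{a+h}+\frac{\delta V}{1+Q}=\frac{(1-\delta)V}{1+s}+k\Big(1+\frac1Q\Big),
\]
and that of $B$ is
\[
(1-\delta)\frac{h(a+h)}{a}+\delta LQ(1+Q)=\frac{(1-\delta)^2V}{1+s}+\delta LQ(1+Q).
\]
Using $1+Q\leq2Q$, we get $V/s=k(1+Q)^2/Q^3\leq4k/Q$ and $\delta LQ(1+Q)\leq4k/Q$. Thus, $\SW\leq k(1+13/Q)$. Giving each column to its passive user shows that $\OPT\geq kL$.
\end{proof}

\section{The weighted price mechanism}\label{sec:wp}
In the Kelly mechanism, a user pays for protection against a high price even when that price does not occur. A limit price separates the two: the user can announce a high limit and usually pay much less. If high limits were free, however, anyone could use them to shut out the others. We therefore let every limit affect the payments, with a weight that increases exponentially with its position in the queue for the link.

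Mechanism $\WP$ has a parameter $\kappa>0$ and treats each link separately. Every user $i$ submits an {\em order} $(d_i,\ell_i)$, consisting of a quantity $d_i\in[0,1]$ and a limit $\ell_i\geq0$. The orders are sorted by non-increasing limit, with ties broken by index. They are then placed on $[0,\infty)$ as consecutive half-open intervals of lengths $d_i$. The share $x_i$ of user $i$ is the length of the part of her interval that lies in $[0,1]$. Let $\Lambda(s)$ be the limit of the order that covers the point $s$, or $0$ if there is none. User $i$ pays
\[
x_i\int_0^1w(s)\min\{\ell_i,\Lambda(s)\}\ud s,\qquad\text{where } w(s)=\kappa e^{\kappa(s-1)}.
\]
Since $\int_0^1w(s)\ud s<1$, nobody pays more than her limit per unit.

The next lemma says that an order can be expensive, or remain unfilled, only if the link already collects a large revenue.

\begin{lemma}\label{lem:order}
Fix a link, a user, and the orders of the other users. Let $\Lambda^\circ$ be the function $\Lambda$ for these other orders alone, and let $r=\int_0^1s\,w(s)\Lambda^\circ(s)\ud s$. For $0<D<\tau<1$, define
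\[
A=\frac{e^{\kappa D}}{\tau-D}\qquad\text{and}\qquad B=e^{-\kappa(1-\tau)}.
\]
\begin{enumerate}
\item[(i)] The revenue of the link is at least $r$, whatever order the user submits.
\item[(ii)] If she submits $(d,\ell)$ with $d\leq D$, she pays at most $d(Ar+B\ell)$.
\item[(iii)] If such an order receives less than $d$, then $Ar\geq(1-B)\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Lambda$ is non-increasing, and $\Lambda\geq\Lambda^\circ$. So, the revenue is
\[
\int_0^1\!\!\int_0^1w(s)\min\{\Lambda(\theta),\Lambda(s)\}\ud\theta\ud s\geq\int_0^1s\,w(s)\Lambda(s)\ud s\geq r,
\]
which proves (i).

Inserting an order of quantity at most $D$ shifts the other orders by at most $D$. Hence, $\Lambda(s)\leq\Lambda^\circ(s-D)$ for $s>D$, and the payment of the user per unit is at most
\[
\ell\int_0^\tau w(s)\ud s+\int_\tau^1w(s)\Lambda^\circ(s-D)\ud s\leq B\ell+e^{\kappa D}\int_{\tau-D}^{1-D}w(s)\Lambda^\circ(s)\ud s\leq B\ell+Ar.
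\]
This proves (ii).

If the order is not filled, the orders ahead of it have total quantity more than $1-D$, and each of them has limit at least $\ell$. Thus, $\Lambda^\circ\geq\ell$ on $[0,1-D]$, and
\[
r\geq\ell(\tau-D)\int_{\tau-D}^{1-D}w(s)\ud s=\ell(\tau-D)e^{-\kappa D}(1-B)=\frac{(1-B)\ell}{A}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:wp}
Let $\eps\in(0,1/4]$ and $\kappa=\frac1\eps\ln\frac{2L}{\eps^2}$. For valuations of rank $L$, the price of anarchy of $\WP$ over Bayesian coarse correlated equilibria is at most
\begin{enumerate}
\item[(a)] $\frac{8\kappa}{3\ln\kappa}$, which is $O(\log L/\log\log L)$ for any fixed $\eps$;
\item[(b)] $\frac{(1+\eps)e^\eps}{(1-\eps)(1-2\eps)}=1+O(\eps)$, if all valuations are $(\eps/\kappa)$-small.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:order} with $\tau=1-\eps$, so that $B=\eps^2/(2L)\leq1/2$. Let $K\geq1$ and $D\in(0,\tau)$ be such that all coordinates of all targets are at most $KD$; we choose these two numbers at the end.

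Fix an equilibrium and $\gamma>0$, and let $\mu_j$ be the expected revenue of link $j$ plus $\gamma$. Consider a type $t_i$ with valuation $v$ and target $y$. Let her deviate, on every link $j$, to the order with
\[
d_j=\frac{y_j}{K}\qquad\text{and}\qquad\ell_j=\frac{2AL\mu_j}{\eps}.
\]
Let $r_j$ be the quantity $r$ of Lemma~\ref{lem:order} for this user and link $j$. It depends only on the orders of the others, so it is independent of $t_i$. By part (i), $\E[r_j]\leq\mu_j$. By part (ii), her expected payment on link $j$ is at most
\[
d_j(A\mu_j+B\ell_j)=(1+\eps)\frac AK\,y_j\mu_j.
\]
By part (iii) and Markov's inequality, her order on link $j$ remains unfilled with probability at most $A\mu_j/((1-B)\ell_j)\leq\eps/L$. Let $z_j=1/K$ if the order is filled and $z_j=0$ otherwise. Her shares are at least $z\circ y$, and a union bound gives $\E[\min_{j\in R}z_j]\geq(1-\eps)/K$ for every set $R$ of at most $L$ links. By (\ref{eq:rank}), her equilibrium utility is therefore at least
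\[
\frac{1-\eps}{K}\,v(y)-(1+\eps)\frac AK\sum_jy_j\mu_j.
\]
We average over types, sum over users, use (\ref{eq:targets}), and let $\gamma\to0$. Since $0\leq\Rev\leq\SW$, we obtain
\begin{align}\label{eq:wp}
(1-\eps)\,\OPT\leq K(\SW-\Rev)+(1+\eps)A\cdot\Rev\leq\max\{K,(1+\eps)A\}\cdot\SW.
\end{align}

For (a), take $K=2\kappa/\ln\kappa$ and $D=1/K$. As $\kappa>1$, we have $K\geq2e>4$. So $\tau-D\geq1/2$ and $A\leq2\sqrt\kappa$. Since $\ln\kappa\leq\frac2e\sqrt\kappa<\frac45\sqrt\kappa$, it follows that $(1+\eps)A\leq\frac52\sqrt\kappa\leq K$. By (\ref{eq:wp}), $\OPT\leq\frac43K\cdot\SW$.

For (b), take $K=1$ and $D=\eps/\kappa\leq\eps$. Then $A\leq e^\eps/(1-2\eps)$, and the bound follows from (\ref{eq:wp}).
\end{proof}

Part (b) should be compared with Theorem~\ref{thm:ce-lower}, according to which the Kelly mechanism loses a factor of $L$ no matter how small the users are.

As in a first-price auction, utilities in $\WP$ are discontinuous, and we do not claim that exact equilibria always exist. The guarantee does not hinge on them. If no type can gain more than $\xi$ by a fixed deviation, then $\SW+n\xi\geq\Rev$ and the same proof gives (\ref{eq:wp}) with $\SW+n\xi$ in place of $\SW$. Furthermore, the deviations that we use lie in a bounded set, and our estimates change continuously when their quantities are rounded down and their limits are rounded up. So, if orders are restricted to a finite grid with a large enough maximum limit, the bounds hold up to an additive error that vanishes with the mesh. These finite games always have equilibria.

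\section{Open problems and possible extensions}\label{sec:open}
Our bounds for correlated and coarse correlated equilibria are exact for every rank $L\geq2$, but the Bayes-Nash bounds are tight only asymptotically. The lower bound of Theorem~\ref{thm:bne-L} converges slowly, and the exact value for a fixed $L$ remains open, as does the constant in $\Theta(m)$. In both Bayesian constructions, the route of a user is part of her private type. Does the loss stay linear when routes are public and only values are private? Also, Theorem~\ref{thm:cce-lower} uses several routes of different weights per user. For users with a single route, our results place the coarse correlated price of anarchy between $L$ and $L+1$.

The main design question is whether a mechanism that treats each link separately can have a price of anarchy independent of $L$. We have no super-constant lower bound, even for $\WP$. It would also be interesting to know whether a sublinear bound can be achieved with one number per link, or by a mechanism that, unlike $\WP$, does not need an upper bound on $L$.

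Finally, we have assumed that users can afford any payment. With budgets, the natural benchmark is the liquid welfare, as in \citet{CST16} and \citet{CV17}. Our lower bounds carry over, because budgets may be infinite. The high limits used in the proof of Theorem~\ref{thm:wp}, however, can occasionally lead to large payments, so extending that theorem to hard budgets seems to require a new idea.

\end{document}
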